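\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem*{qu}{Question}
\newtheorem{theo}{Theorem}[subsection]
\newtheorem{theore}{Theorem}[section]
\newtheorem{corol}[theore]{Corollary}
\newtheorem{pr}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\numberwithin{equation}{subsection}

\newcommand\au{\underline{A}}
\newcommand\bu{\underline{B}}
\newcommand\cu{\underline{C}}
\newcommand\du{\underline{D}}
\newcommand\eu{\underline{E}}
\newcommand\uu{\underline{U}}
\newcommand\vu{\underline{V}}
\newcommand\wu{\underline{W}}
\newcommand\hw{\underline{Hw}}
\newcommand\z{\mathbb{Z}}
\newcommand\q{\mathbb{Q}}
\newcommand\ee{\mathbb{E}}
\newcommand\kk{\mathbb{K}}
\newcommand\mc{\mathcal{C}}
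\newcommand\md{\mathcal{D}}
\newcommand\mk{\mathcal{K}}
\newcommand\ms{\mathcal{S}}
\newcommand\mt{\mathcal{T}}
\newcommand\mU{\mathcal{U}}
\newcommand\be{\bar\eta}
\DeclareMathOperator\kar{Kar}
\DeclareMathOperator\ch{Ch}
\DeclareMathOperator\st{St}
\DeclareMathOperator\map{Map}
\DeclareMathOperator\imm{Im}
\DeclareMathOperator\ke{Ker}
\DeclareMathOperator\id{id}

\begin{document}

\title{On the $K_{-1}$-obstruction to extending weight structures and cotorsion pairs to idempotent completions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compute the obstruction to extending a weight structure $w$ on a triangulated category $\cu$ to the idempotent completion of $\cu$. It takes values in the group $K_{-1}$ of the heart and fits into a Mayer--Vietoris sequence. As a result, $w$ extends if and only if the map $K_{-1}(\hw)\to K_{-1}(\cu_{w\le 0})\oplus K_{-1}(\cu_{w\ge 0})$ is injective.

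Neither boundedness nor an enhancement is required. The same criterion holds for all torsion pairs in triangulated categories and for all complete cotorsion pairs in exact categories.

We also determine which of these sequences occur for a given heart. There is exactly one constraint, and it comes from the Hopf map.
\end{abstract}

\tableofcontents

\section*{Introduction}

Bondarko and Sosnilo \cite{BoS} showed that a weight structure $w$ on a triangulated category $\cu$ may fail to extend to the idempotent completion $\kar(\cu)$. This leaves the following problem.

\begin{qu}
What is the obstruction to extending $w$ to $\kar(\cu)$, and which values can it take?

In particular, which additive categories have the property that every weight structure with this heart extends?
\end{qu}

For an additive category $\bu$ let $K_n(\bu)$ be its non-connective $K$-groups, taken with respect to the split exact structure. Thus $K_0(\bu)$ is the split Grothendieck group of $\kar(\bu)$. Let $Q(\bu)$ be the quotient of $K_0(\bu)$ by the classes of objects of $\bu$. Multiplication by the Hopf element $\eta\in\pi_1\mathbb{S}$ gives a map $K_{-1}(\bu)\to K_0(\bu)$, and we write $\be:K_{-1}(\bu)\to Q(\bu)$ for the induced one. As in \cite{BoS}, an {\it idempotent extension} of $\cu$ is a triangulated category lying between $\cu$ and $\kar(\cu)$.

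\begin{theore}\label{tmain}
Let $w$ be any weight structure on any triangulated category $\cu$. Consider $\uu=\cu_{w\le 0}$, $\vu=\cu_{w\ge 0}$, and $\wu=\hw$ as additive categories.
\begin{enumerate}
\item\label{i1} There is a natural exact sequence
\begin{equation}\tag{$*$}
\begin{split}
0\to Q(\wu)\to Q(\uu)\oplus Q(\vu)&\to Q(\cu)\\
&\xrightarrow{\ \partial\ }K_{-1}(\wu)\xrightarrow{\ j\ }K_{-1}(\uu)\oplus K_{-1}(\vu).
\end{split}
\end{equation}
An object $N$ of $\kar(\cu)$ has a weight decomposition (with terms in $\kar(\uu)$ and $\kar(\vu)$) if and only if $\partial[N]=0$.

\item\label{i2} $w$ extends to $\kar(\cu)$ if and only if $j$ is injective.

\item\label{i3} The idempotent extensions to which $w$ extends correspond bijectively to pairs of subgroups of $Q(\uu)$ and $Q(\vu)$ that have the same intersection with $Q(\wu)$. Moreover, $w$ extends to all idempotent extensions if and only if for each prime $p$ one of the groups $Q(\cu)/Q(\uu)$ and $Q(\cu)/Q(\vu)$ vanishes after localization at $p$.

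\item\label{i4} Parts \ref{i1}--\ref{i3} hold for every cotorsion pair $(\uu,\vu)$ in $\cu$ (equivalently, for every torsion pair), with $\wu=\uu\cap\vu$. Part \ref{i2} also holds for complete cotorsion pairs in exact and extriangulated categories.

\item\label{i5} We have $\be\circ\partial=0$, and there are no other constraints: for a given heart, any candidate for the part of $(*)$ ending at $K_{-1}(\wu)$ that satisfies this relation comes from a weight structure (see Theorem \ref{treal}).
\end{enumerate}
\end{theore}

Hearts of weight structures are exactly the weakly idempotent complete categories \cite{BoV}. So the following statement settles the second half of the Question.

\begin{corol}\label{cint}
Let $\au$ be a weakly idempotent complete additive category.

1. A subgroup $H\subset K_{-1}(\au)$ equals $\imm\partial$ for some weight structure with heart $\au$ if and only if $\be(H)=0$.

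2. All weight structures with heart $\au$ extend to the idempotent completions of their categories if and only if $\be:K_{-1}(\au)\to Q(\au)$ is injective. For an idempotent complete $\au$ this means that $K_{-1}(\au)=0$.
\end{corol}

The closest earlier result is the main theorem of \cite{BoS}, which improved on \cite[Proposition 5.2.2]{Bon}. It says that weight structures bounded above or below always extend, and that there is a largest idempotent extension $\kar^w_{\max}(\cu)$ to which $w$ extends. In \cite[Remark 2.2.3(4)]{BoS} extendability is restated in terms of two subgroups of the Grothendieck group of $\kar(\cu)$. Theorem \ref{tmain} computes the intersection of the corresponding subgroups of $Q(\cu)$ and the quotient by their sum. In particular, the difference between $\kar^w_{\max}(\cu)$ and $\kar(\cu)$ is measured by $\ke j$. Part \ref{i3} replaces the boundedness assumption by a necessary and sufficient one.

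Negative $K$-theory does occur in \cite[\S3.1]{BoS}. There Schlichting's theorem relating $K_{-1}$ to the idempotent completeness of unbounded derived categories \cite[Corollary 6]{Sch} is used to produce a counterexample. That example suggested our result, which says that $K_{-1}$ of the heart is responsible for all counterexamples.

Le and Chen \cite{LC} proved that $t$-structures always extend; this is the case $\wu=0$ of part \ref{i4}. A sufficient condition for cotorsion pairs in extriangulated categories is given in \cite[Theorem 4.1]{WWZZ}. More recently, Nikolaus and P\"utzst\"uck \cite{NiP} studied completions of unbounded weight structures on stable $\infty$-categories, and He and Zhang \cite{HZ} applied the example of \cite{BoS} to ideal cotorsion pairs. To our knowledge, the sequence $(*)$ and Corollary \ref{cint} are new even for weight structures that have enhancements.

The paper has three sections. In \S\ref{sprel} we collect the facts on lower $K$-groups and cotorsion pairs that we need. In \S\ref{smain} we construct $\partial$ and prove parts \ref{i1}--\ref{i4} of Theorem \ref{tmain}. In \S\ref{sex} we prove part \ref{i5} and Corollary \ref{cint}. We also exhibit a heart with $K_{-1}\neq 0$ for which all weight structures extend.

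\section{Preliminaries}\label{sprel}

Lower $K$-groups of additive categories are treated in \S\ref{sk}, and cotorsion pairs in \S\ref{scot}. This material is known, or follows quickly from known results.

\subsection{Notation and some facts on lower $K$-groups}\label{sk}

We enlarge the universe if necessary and assume that all categories are essentially small. Subcategories are full, additive, and closed under isomorphisms. We regard an additive category $\bu$ as a subcategory of $\kar(\bu)$. For $\wu\subset\bu$ we identify $\kar(\wu)$ with the category of retracts of objects of $\wu$ in $\kar(\bu)$. We write $\bu/\wu$ for the quotient by the ideal of morphisms that factor through objects of $\wu$.

The category $\bu$ is {\it weakly idempotent complete} if an object $X\in\kar(\bu)$ belongs to $\bu$ whenever $X\oplus Y\cong Z$ for some $Y,Z\in\bu$. A subcategory $\bu$ of a triangulated category $\du$ is {\it negative} if $\du(X,Y[i])=0$ for all $X,Y\in\bu$ and $i>0$.

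For a stable $\infty$-category $\mc$ we write $h\mc$ for its homotopy category and $\kk(\mc)$ for its non-connective $K$-theory spectrum. We set $K_n(\bu)=\kk_n(\ch^b(\bu))$, where $\ch^b(\bu)$ is the stable $\infty$-category of bounded complexes. For finitely generated projective modules over a ring and $n\le 0$ these are the groups of Bass \cite{Sch}. Passing to $\bu^{op}$ or to $\kar(\bu)$ does not change them.

\begin{pr}\label{pcite}
1. The group $\kk_0(\mc)$ is the Grothendieck group of the triangulated category $\kar(h\mc)$. The functor $\kk$ respects finite products and filtered colimits. If $\mc'\subset\mc$ is a stable subcategory and $\mc/\mc'\to\mc''$ is a fully faithful exact functor whose image is dense (every object is a retract of one in the image), then $\kk(\mc')\to\kk(\mc)\to\kk(\mc'')$ is a fibre sequence.

2. Let a triangulated category $\du$ be generated by a negative subcategory $\bu$. Then the inclusion identifies the split Grothendieck group of $\kar(\bu)$ with the Grothendieck group of $\kar(\du)$.

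3. In the setting of assertion 2 let $\wu\subset\bu$, and let $\langle\wu\rangle$ be the triangulated subcategory it generates. Then $\bu/\wu\to\du/\langle\wu\rangle$ is fully faithful, and its image is negative.
\end{pr}
\begin{proof}
1. See \cite[\S9]{BGT}.

2. By \cite[Corollary 2.1.2]{BoS}, $\kar(\du)$ has a bounded weight structure with heart $\kar(\bu)$. So \cite[Theorem 5.3.1]{Bon} applies.

3. Apply \cite[Proposition 8.1.1]{Bon} to the weight structures generated by $\bu$ and $\wu$.
\end{proof}

\begin{pr}\label{pdelta}
Let $\wu\subset\bu$ be additive categories.

1. There is an exact sequence, natural in the pair $(\bu,\wu)$,
$$K_0(\wu)\to K_0(\bu)\to K_0(\bu/\wu)\xrightarrow{\ \delta_{\bu}\ }K_{-1}(\wu)\to K_{-1}(\bu).$$

2. An object $Z\in\kar(\bu/\wu)$ is isomorphic to the image of an object of $\kar(\bu)$ if and only if $\delta_{\bu}[Z]=0$.
\end{pr}
\begin{proof}
1. Take the localization sequence for $\ch^b(\wu)\subset\ch^b(\bu)$. By parts 2 and 3 of Proposition \ref{pcite}, the group $\kk_0$ of the quotient is $K_0(\bu/\wu)$.

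2. Necessity is clear. Let $\delta_{\bu}[Z]=0$. Then $[Z]=[Y]-[X]$ for some $X,Y\in\kar(\bu)$, so $Z\oplus X\oplus Z'\cong Y\oplus Z'$ in $\kar(\bu/\wu)$ for some $Z'$. Enlarging $Z'$, we may assume that it is an object of $\bu$ and absorb it into $X$ and $Y$. Thus $Z\oplus X\cong Y$.

Lift the inclusion and the projection to morphisms $a:X\to Y$ and $b:Y\to X$ of $\kar(\bu)$. Then $\id_X-ba=sr$ for some $r:X\to P$ and $s:P\to X$ with $P\in\wu$. Hence $(a,r):X\to Y\oplus P$ has the left inverse $(b,s)$. The complementary summand of $Y\oplus P$ is the required lift: modulo $\wu$ it is the image of $\id_Y-ab$, which is $Z$.
\end{proof}

If $X\oplus X'\in\bu$ then $[X']=-[X]$ in $Q(\bu)$. So every element of $Q(\bu)$ is the class of an object of $\kar(\bu)$. The stabilization argument used above shows that for a weakly idempotent complete $\bu$ we have
\begin{equation}\label{ezero}
[X]=0\text{ in }Q(\bu)\iff X\in\bu .
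\end{equation}
This applies to triangulated categories. Recall that their idempotent completions are triangulated \cite{BaS}. The next lemma is a form of Thomason's classification of dense subcategories \cite{Tho}.

\begin{lem}\label{ltho}
Let $\cu$ be triangulated.

1. If $N_1\to N_2\to N_3\to N_1[1]$ is distinguished in $\kar(\cu)$ then $[N_2]=[N_1]+[N_3]$ in $Q(\cu)$. Thus $Q(\cu)$ is also the quotient of the Grothendieck group of the triangulated category $\kar(\cu)$ by the classes of objects of $\cu$.

2. The idempotent extensions of $\cu$ correspond bijectively to the subgroups $G\subset Q(\cu)$ via $G\mapsto\cu_G=\{N\in\kar(\cu):[N]\in G\}$.
\end{lem}
\begin{proof}
1. Choose $N_i'$ with $N_i\oplus N_i'\in\cu$ for $i=1,3$. The object $N_2\oplus N_1'\oplus N_3'$ is an extension of these two objects, so it belongs to $\cu$. This gives the relation.

2. By assertion 1, each $\cu_G$ is triangulated, and it determines $G$. Conversely, the classes of objects of an idempotent extension $\cu'$ form a subgroup $G$. If $[N]=[N']$ with $N'\in\cu'$ then $N\oplus N'[1]\in\cu$ by \eqref{ezero}. Hence $N\in\cu'$, and $\cu'=\cu_G$.
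\end{proof}

\subsection{Cotorsion pairs: basics}\label{scot}

We use the language of extriangulated categories \cite{NaP}. A reader interested only in the triangulated case may set $\ee(C,A)=\cu(C,A[1])$ and read ``conflation $A\to B\to C$ with class $\xi\in\ee(C,A)$'' as ``distinguished triangle $A\to B\to C\xrightarrow{\xi}A[1]$''. For an exact category $\ee=\operatorname{Ext}^1$.

A morphism of conflations is a triple $(a,b,c)$ that makes both squares commute and satisfies $a_*\xi=c^*\xi'$. Apart from self-duality of the axioms, we need only the following facts.

(i) A conflation gives six-term exact sequences for $\cu(T,-),\ee(T,-)$ and for $\cu(-,T),\ee(-,T)$.

(ii) A pair $(b,c)$ that makes the second square commute can be completed to a morphism of conflations.

(iii) $\kar(\cu)$ is extriangulated, its structure extends that of $\cu$, and its conflations are stable under finite direct sums and direct summands \cite{WWZZ,Msa}.

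\begin{defi}\label{dcot}
1. A {\it cotorsion pair} in $\cu$ is a pair $(\uu,\vu)$ of retraction-closed subcategories with $\ee(\uu,\vu)=0$ such that every $M\in\cu$ fits into conflations
$$V\to U\to M\quad\text{and}\quad M\to V'\to U'\qquad(U,U'\in\uu,\ V,V'\in\vu).$$
We call them a {\it decomposition} and a {\it codecomposition} of $M$. The {\it core} of the pair is $\wu=\uu\cap\vu$.

2. A (co)decomposition of an object of $\kar(\cu)$ is a conflation of the same shape with $U,U'\in\kar(\uu)$ and $V,V'\in\kar(\vu)$.

3. The pair {\it extends} to a category $\cu'\supset\cu$ if $\cu'$ has a cotorsion pair $(\uu',\vu')$ with $\uu\subset\uu'$ and $\vu\subset\vu'$.
\end{defi}

\begin{rema}
So our cotorsion pairs are always complete. If $\cu$ is triangulated, then codecompositions of $M$ are rotated decompositions of $M[1]$, and the definition says that $(\uu,\vu[1])$ is a torsion pair in the sense of \cite{IY}.

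A weight structure is a cotorsion pair $(\cu_{w\le0},\cu_{w\ge0})$ such that $\uu[-1]\subset\uu$ and $\vu[1]\subset\vu$; its core is the heart $\hw$. (This is the convention of \cite{BoS}.) A $t$-structure gives the pair $(\cu^{t\le0},\cu^{t\ge2})$, whose core is zero.
\end{rema}

From now on $(\uu,\vu)$ is a cotorsion pair with core $\wu$. In the triangulated case the functor $L$ below is the adjoint considered by Nakaoka \cite{Nak}.

\begin{pr}\label{pbas}
1. An object $X\in\kar(\cu)$ lies in $\kar(\uu)$ if and only if $\ee(X,\vu)=0$, and it lies in $\kar(\vu)$ if and only if $\ee(\uu,X)=0$. Hence $\uu$ and $\vu$ are extension-closed.

2. Every morphism from an object of $\kar(\uu)$ to an object of $\kar(\vu)$ factors through an object of $\wu$. Hence $\kar(\uu)\cap\kar(\vu)=\kar(\wu)$.

3. Choose a decomposition $V_M\to U_M\to M$ of each $M\in\cu$, with $U_M=M$ for $M\in\uu$. Then $M\mapsto U_M$ gives an additive functor $L:\cu\to\uu/\wu$. It restricts to the projection on $\uu$ and kills $\vu$; so it factors through $\cu/\wu$.

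4. If $V\to U\to N$ is a decomposition of $N\in\kar(\cu)$ then $LN\cong U$ in $\kar(\uu/\wu)$.
\end{pr}
\begin{proof}
1. Let $X$ be a retract of $M\in\cu$. If $\ee(X,\vu)=0$ then the inclusion $X\to M$ lifts to $U_M$, so $X\in\kar(\uu)$. The converse is clear, and the second statement is dual.

2. It suffices to consider a morphism $U\to V$ with $U\in\uu$ and $V\in\vu$. It lifts to $U_V$, and $U_V\in\wu$ because $\vu$ is extension-closed.

3. A morphism $M\to M'$ lifts to a morphism $U_M\to U_{M'}$. Two lifts differ by a morphism that factors through $V_{M'}$, and hence through $\wu$. We have just seen that $U_V\in\wu$ for $V\in\vu$.

4. Let $\iota:N\to M$ and $\pi:M\to N$ present $N$ as a retract of $M\in\cu$. Lift them to $a:U\to U_M$ and $b:U_M\to U$. Then $ab$ lifts $\iota\pi$, so it represents the idempotent $L(\iota\pi)$ that defines $LN$. Next, $ba$ lifts $\id_N$. Thus $ba-\id_U$ factors through $V$, and hence through $\wu$.
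\end{proof}

\section{Main results}\label{smain}

We construct the obstruction and compute its image in \S\ref{sobs}. In \S\ref{sext} we specialize to triangulated categories and describe all idempotent extensions to which a given pair extends.

\subsection{The obstruction and its image}\label{sobs}

Here $\cu$ is any extriangulated category. Let $j:K_{-1}(\wu)\to K_{-1}(\uu)\oplus K_{-1}(\vu)$ be induced by the inclusions. For $M\in\cu$ the object $LM$ comes from $\uu$, so $\delta_{\uu}[LM]=0$. Hence we obtain a homomorphism
$$\partial:Q(\cu)\to K_{-1}(\wu),\qquad \partial[N]=\delta_{\uu}[LN].$$
It is natural with respect to exact functors that respect both halves of cotorsion pairs, since these functors respect decompositions.

To study $\partial$ we use the additive category $\eu$ whose objects are all decompositions $V\xrightarrow{f}U\xrightarrow{q}M$ in $\cu$ (along with their classes $\xi$), and whose morphisms are morphisms of conflations. We embed $\wu$ into $\eu$ by $P\mapsto(P\xrightarrow{\id}P\to0)$.

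\begin{lem}\label{lsq}
The functor $\eu/\wu\to\cu$ that sends a decomposition to its third term is full and surjective on objects, and its kernel has square zero. Hence the functor $\kar(\eu/\wu)\to\kar(\cu)$ is essentially surjective.
\end{lem}
\begin{proof}
Surjectivity on objects is clear. Any morphism $M\to M'$ lifts to the middle terms of any two decompositions, so the functor is full by (ii).

Let $(v,u,0):D\to D'$ be a morphism of decompositions. Since $q'u=0$, we have $u=f'h$ for some $h:U\to V'$. Factor $h$ as $U\xrightarrow{\alpha}P\xrightarrow{\beta}V'$ with $P\in\wu$. Then $(\alpha f,\alpha,0):D\to P$ and $(\beta,f'\beta,0):P\to D'$ are morphisms of $\eu$; here we use $f_*\xi=0$ and $q'f'=0$. The middle component of their composite is $u$. So every morphism in the kernel is represented by a triple of the form $(v,0,0)$.

Now let $(v,0,0):D\to D'$ and $(v',0,0):D'\to D''$ be two such triples. The first one satisfies $f'v=0$. The second one satisfies $v'_*\xi'=0$, so $v'=kf'$ for some $k$. Therefore $v'v=kf'v=0$.

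Lastly, idempotents lift modulo an ideal of square zero.
\end{proof}

\begin{theo}\label{tobs}
I.1. An object $N\in\kar(\cu)$ has a decomposition if and only if $\partial[N]=0$.

2. $\imm\partial=\ke j$.

II. The following conditions are equivalent.

(a) $(\uu,\vu)$ extends to $\kar(\cu)$.

(b) $(\kar(\uu),\kar(\vu))$ is a cotorsion pair in $\kar(\cu)$.

(c) $j$ is injective.
\end{theo}
\begin{proof}
Let $N$ be the image of an idempotent $e$ on $M\in\cu$. By Lemma \ref{lsq}, $e$ lifts to an idempotent of the chosen decomposition of $M$ in $\eu/\wu$. This gives an object $Z\in\kar(\eu/\wu)$ lying over $N$. The middle term functor $\eu\to\uu$ is the identity on $\wu$, and it sends $Z$ to $LN$. The naturality of $\delta$ yields
\begin{equation}\label{eE}
\partial[N]=\delta_{\eu}[Z].
\end{equation}

I.1. If $V\to U\to N$ is a decomposition then $\partial[N]=\delta_{\uu}[U]=0$ by Proposition \ref{pbas}(4).

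Conversely, let $\partial[N]=0$. By \eqref{eE} and Proposition \ref{pdelta}(2), $Z$ comes from an object of $\kar(\eu)$, that is, from an idempotent endomorphism of some decomposition in $\cu$. The image of this endomorphism is a conflation in $\kar(\cu)$ by (iii). Its terms are an object of $\kar(\vu)$, an object of $\kar(\uu)$, and an object isomorphic to $N$.

2. By \eqref{eE}, the element $\partial[N]$ vanishes in $K_{-1}(\eu)$. The inclusions of $\wu$ into $\vu$ and $\uu$ factor through $\eu$, by means of the first term and the middle term functors. Hence $j\partial=0$.

Now let $\alpha\in\ke j$. By Proposition \ref{pdelta}(1) there exist $a\in K_0(\uu/\wu)$ and $b\in K_0(\vu/\wu)$ such that $\delta_{\uu}(a)=\alpha$ and $\delta_{\vu}(b)=-\alpha$. Let $a'$ and $b'$ be their images in $K_0(\cu/\wu)$. Then $\delta_{\cu}(a'+b')=0$, so $a'+b'$ is the image of some $c\in K_0(\cu)$. By Proposition \ref{pbas}(3) we have $L_*(c)=L_*(a')+L_*(b')=a$. Thus $\partial(c)=\alpha$.

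II. Let $(\uu',\vu')$ be an extension. Then $\uu'\subset\kar(\uu)$ by Proposition \ref{pbas}(1), and the opposite inclusion holds because $\uu'$ is retraction-closed. The same applies to $\vu'$. So (a) is equivalent to (b).

Condition (b) says that all objects of $\kar(\cu)$ have decompositions and codecompositions. By part I, all decompositions exist if and only if $j$ is injective. Applying this to the pair $(\vu^{op},\uu^{op})$ in $\cu^{op}$, we obtain the same criterion for codecompositions.
\end{proof}

\subsection{On idempotent extensions of triangulated categories}\label{sext}

Now let $\cu$ be triangulated. We write $Q=Q(\cu)$, $Q^-=Q(\uu)$, $Q^+=Q(\vu)$, and $Q^0=Q(\wu)$.

\begin{theo}\label{text}
I. The groups $Q^-$, $Q^+$, and $Q^0$ embed into $Q$. We have $Q^-\cap Q^+=Q^0$ and $Q^-+Q^+=\ke\partial$. Thus the sequence $(*)$ is exact, its first two maps being $x\mapsto(x,-x)$ and the sum.

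II. Let $G$ be a subgroup of $Q$.

1. The pair $(\uu,\vu)$ extends to $\cu_G$ if and only if $G=(G\cap Q^-)+(G\cap Q^+)$. The only possible extension is $(\kar(\uu)\cap\cu_G,\ \kar(\vu)\cap\cu_G)$.

2. The map $G\mapsto(G\cap Q^-,G\cap Q^+)$ is a bijection from the set of these $G$ onto the set of pairs of subgroups $G^\pm\subset Q^\pm$ with $G^-\cap Q^0=G^+\cap Q^0$.

3. The largest of these $G$ is $\ke\partial$. The smallest one for which the extended core is idempotent complete is $Q^0$.

III. The pair extends to all idempotent extensions of $\cu$ if and only if for every prime $p$ at least one of the localizations $(Q/Q^-)_{(p)}$ and $(Q/Q^+)_{(p)}$ is zero.
\end{theo}
\begin{proof}
I. If $X\in\kar(\uu)$ has zero class in $Q$ then $X\in\cu$ by \eqref{ezero}. Hence $X\in\uu$, and $[X]=0$ in $Q^-$. So $Q^-\to Q$ is injective, and the same argument works for $Q^+$ and $Q^0$.

Any element of $Q^-\cap Q^+$ can be written as $[X]=-[Y]$ with $X\in\kar(\uu)$ and $Y\in\kar(\vu)$. Then $M=X\oplus Y$ lies in $\cu$, and $U_M=LM\cong X$ in $\kar(\uu/\wu)$. By Proposition \ref{pdelta}(1), the class $[X]-[U_M]\in K_0(\uu)$ comes from $K_0(\wu)$. Thus $[X]\in Q^0$.

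The map $\partial$ kills $Q^-$ and $Q^+$ by Proposition \ref{pbas}(3). If $\partial[N]=0$ then $N$ has a decomposition $V\to U\to N$, and $[N]=[U]-[V]\in Q^-+Q^+$. Exactness at $K_{-1}(\wu)$ is Theorem \ref{tobs}(I.2).

II.1. Uniqueness is proved as in Theorem \ref{tobs}(II). So the pair extends if and only if every $N\in\cu_G$ has a decomposition with terms in $\cu_G$. In that case $[N]=[U]-[V]$ lies in $(G\cap Q^-)+(G\cap Q^+)$.

Conversely, let $[N]=g^-+g^+$ with $g^\pm\in G\cap Q^\pm$. Then $\partial[N]=0$, so there is a decomposition $V\to U\to N$. The element $[U]-g^-=[V]+g^+$ lies in $Q^-\cap Q^+=Q^0$; write it as $-[P]$ with $P\in\kar(\wu)$. The terms of the decomposition $V\oplus P\to U\oplus P\to N$ have classes $-g^+$, $g^-$, and $[N]$. Hence they lie in $\cu_G$.

2. The inverse map is $(G^-,G^+)\mapsto G^-+G^+$. Indeed,
$$(G^-+G^+)\cap Q^-=G^-+(G^+\cap Q^0)=G^-,$$
and similarly for $Q^+$.

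3. The first statement follows from part I. The extended core is $\kar(\wu)\cap\cu_G$, and it is idempotent complete exactly when $Q^0\subset G$.

III. The group $G/((G\cap Q^-)+(G\cap Q^+))$ is a subquotient of both $Q/Q^-$ and $Q/Q^+$. Under our assumption it vanishes at every prime, so it is zero.

Conversely, suppose that both $Q^-_{(p)}$ and $Q^+_{(p)}$ are proper in $Q_{(p)}$. A group is not a union of two proper subgroups. Clearing denominators, we find $g\in Q$ whose image lies in neither of them. For $G=\z g$, both $(G\cap Q^\pm)_{(p)}$ are proper submodules of the cyclic $\z_{(p)}$-module $G_{(p)}$. So they lie in $pG_{(p)}\ne G_{(p)}$, and the condition in II.1 fails.
\end{proof}

Retraction closures inherit semi-invariance with respect to translations. Hence any extension of a weight structure is a weight structure, and parts \ref{i1}--\ref{i4} of Theorem \ref{tmain} are proved.

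\begin{coro}\label{capp}
1. The pair extends to $\kar(\cu)$ if $K_{-1}(\wu)=0$, and also if $\uu\subset\vu$ or $\vu\subset\uu$.

2. $\cu$ is idempotent complete if and only if $\uu$ and $\vu$ are idempotent complete and $j$ is injective.

3. Let $F:\cu\to\cu'$ be an exact functor that respects cotorsion pairs and is injective on $K_{-1}$ of their cores. Then $N\in\kar(\cu)$ has a decomposition if and only if $FN$ has one.
\end{coro}
\begin{proof}
1. In all these cases $j$ is injective.

2. Combine $(*)$ with \eqref{ezero}.

3. Combine Theorem \ref{tobs}(I.1) with the naturality of $\partial$.
\end{proof}

\begin{rema}
1. We have $K_{-1}(\wu)=0$ in each of the following cases: $\wu$ has countable coproducts (by the Eilenberg swindle); $\kar(\wu)$ is the category of finitely generated projective modules over a regular Noetherian ring; $\wu$ is linear over a field with finite-dimensional morphism spaces. In the last case $K_{-1}(\wu)$ is a filtered colimit of the groups $K_{-1}$ of Artinian rings, and these vanish \cite{Bas}. No assumption on the rest of $\cu$ is needed.

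2. If a weight structure is bounded below then for any $N\in\kar(\cu)$ we have $N[2n]\in\kar(\vu)$ for large $n$. Since $[N[2n]]=[N]$, we obtain $Q=Q^+$. So part III contains the theorem of \cite{BoS} on weight structures bounded on one side. Similarly, the categories $\kar^w_{\max}(\cu)$ and $\kar^w_{\min}(\cu)$ of that paper are $\cu_{\ke\partial}$ and $\cu_{Q^0}$.
\end{rema}

\section{Examples: which obstructions occur}\label{sex}

In \S\ref{scom} we compute $\partial$ for categories of complexes. In \S\ref{sreal} we modify these categories to realize every admissible sequence. In \S\ref{shopf} we show that the constraint coming from the Hopf map is not vacuous.

\subsection{The obstruction for unbounded complexes}\label{scom}

For a stable $\infty$-category $\mc$ with a weight structure on $h\mc$, let $\mc^-$, $\mc^+$, and $\mc^b$ be the stable subcategories of objects whose weights are bounded above, bounded below, and bounded, respectively. The following observation is standard.

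\begin{lem}\label{lmv}
The functors $\mc^-/\mc^b\to\mc/\mc^+$ and $\mc^+/\mc^b\to\mc/\mc^-$ are equivalences. Hence $\kk(\mc)$ is the pushout of $\kk(\mc^-)\leftarrow\kk(\mc^b)\to\kk(\mc^+)$.
\end{lem}
\begin{proof}
Essential surjectivity follows from the existence of weight decompositions. A morphism from an object of weight $\le n$ to $Y\in\mc^+$ factors through the weight truncation $w_{\le n}Y$, which is bounded. So all morphisms from $\mc^-$ to $\mc^+$ factor through $\mc^b$. By Verdier's criterion \cite[Proposition 10.2.6]{KS}, both functors are fully faithful. It remains to apply Proposition \ref{pcite}(1).
\end{proof}

Fix an additive category $\au$ and put $\hat\au=\kar(\au)$. Let $\mk$ be the stable $\infty$-category of all complexes over $\hat\au$. We give it the stupid weight structure \cite[Remark 1.2.3(1)]{BoS}; its heart is $\hat\au$, and $\mk^b\simeq\ch^b(\hat\au)$. Let
$$p_-:\mk\to\ms_-=\mk/\mk^+\simeq\mk^-/\mk^b,\qquad p_+:\mk\to\ms_+=\mk/\mk^-\simeq\mk^+/\mk^b$$
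be the projections, and let $\beta_\pm:\kk(\ms_\pm)\to\Sigma\kk(\mk^b)$ be the connecting maps.

The functors $X\mapsto\bigoplus_{n\ge0}X[\pm2n]$ on $\mk^\pm$ give $\kk(\mk^\pm)=0$ by the Eilenberg swindle. Hence $p_\pm$ and $\beta_\pm$ are equivalences on $\kk$. By weight decompositions, all objects of $\mk$ have zero class in $\kk_0(\mk)$. So $Q(h\mk)=\kk_0(\mk)$.

\begin{pr}\label{pcom}
For $h\mk$ we have $\partial=\beta_-p_-$. In particular, $\partial:Q(h\mk)\to K_{-1}(\au)$ is an isomorphism.
\end{pr}
\begin{proof}
Let $\mU\subset\mk$ be the full $\infty$-subcategory of objects of weight $\le0$, and $\uu=h\mU$. We use the stable envelope $\st(\mU)$ of this additive $\infty$-category (see \cite[\S3]{Sos} and \cite{NiP}). It is a stable $\infty$-category generated by the full negative subcategory $\mU$, and every additive functor from $\mU$ to a stable $\infty$-category extends uniquely to an exact functor on $\st(\mU)$.

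Thus $\mU\to\mk^-$ and $\mU\to\uu\to\ch^b(\uu)$ give exact functors
$$\mk^-\xleftarrow{\ \rho\ }\st(\mU)\xrightarrow{\ \tau\ }\ch^b(\uu).$$
On the stable subcategory generated by $\hat\au$ both restrict to the canonical equivalence $\st(\hat\au)\simeq\ch^b(\hat\au)$. So they induce maps of the three localization sequences for this subcategory.

Let $N$ be the image of an idempotent $e$ on $M\in h\mk$. By Proposition \ref{pcite}(3), we may regard $LN\in\kar(\uu/\hat\au)$ as an object of the idempotent completion of $\st(\mU)/\st(\hat\au)$. The functor $\tau$ sends it to the object whose boundary is $\delta_{\uu}[LN]=\partial[N]$ by definition. The functor $\rho$ sends it to $p_-N$, since $U_M\to M$ becomes an isomorphism in $\ms_-$ that identifies any lift of $e$ with $e$. The claim follows from the naturality of connecting maps.
\end{proof}

\begin{rema}
The isomorphism $Q(h\mk)\cong K_{-1}(\au)$ is essentially Schlichting's \cite[Corollary 6]{Sch}; what we need is that it is given by $\partial$. It follows that an object of $\kar(h\mk)$ has a decomposition only if it lies in $h\mk$; cf. \cite[Theorem 1.1]{HZ}.
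\end{rema}

\subsection{A realization theorem}\label{sreal}

\begin{theo}\label{treal}
Let $\au$ be weakly idempotent complete. Suppose given an abelian group $\Gamma$, subgroups $\Gamma^-$ and $\Gamma^+$, an isomorphism $\iota:Q(\au)\to\Gamma^0=\Gamma^-\cap\Gamma^+$, and a homomorphism $d:\Gamma\to K_{-1}(\au)$ with kernel $\Gamma^-+\Gamma^+$. Then the following conditions are equivalent.

(a) There exist a triangulated category $\cu$, a weight structure on it with heart $\au$, and an isomorphism $Q(\cu)\cong\Gamma$ that extends $\iota$, sends $Q^\pm$ onto $\Gamma^\pm$, and identifies $\partial$ with $d$.

(b) $\be\circ d=0$.
\end{theo}
\begin{proof}
(a)$\Rightarrow$(b). Any $\alpha\in\imm\partial$ vanishes in $K_{-1}(\uu)$. Hence $\eta\alpha$ vanishes in $K_0(\uu)$. Since $Q(\au)\to Q(\uu)$ is injective, we obtain $\be(\alpha)=0$.

(b)$\Rightarrow$(a). We will pull $\mk$ back along its two quotients $\ms_\pm$ and then take a dense subcategory.

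\smallskip
{\it Step 1: an auxiliary weight structure.} Using Proposition \ref{pcom}, for each $\gamma\in\Gamma$ choose $N_\gamma\in\kar(\mk)$ with $\partial[N_\gamma]=d(\gamma)$. Let $\mt$ be the direct sum of copies of the $\infty$-category of finite spectra indexed by $\Gamma$, and let $S_\gamma$ be the sphere in the corresponding copy. There is an exact functor $F:\mt\to\kar(\mk)$ with $F(S_\gamma)=N_\gamma$. Put $F_\pm=p_\pm F$ and
$$\md=\mt\times_{\kar(\ms_-)}\kar(\mk)\times_{\kar(\ms_+)}\mt .$$
This is an idempotent complete stable $\infty$-category. Its objects are triples $(s,N,t)$ together with equivalences $F_-s\simeq p_-N$ and $F_+t\simeq p_+N$.

Let $\md_0\subset\md$ consist of the triples with $N\in\mk$. It is dense, since it contains $X\oplus X[1]$ for all $X\in\md$. Define
$$(\md_0)_{w\le0}=\{(s,N,0):N\in\mk_{w\le0}\},\qquad(\md_0)_{w\ge0}=\{(0,N,t):N\in\mk_{w\ge0}\}.$$
These classes are retraction-closed in $\md_0$ and semi-invariant with respect to translations. The mapping spectrum from $(s,N,0)$ to $(0,N',t)$ is $\map(N,N')$, which gives orthogonality. Finally, $p_-$ inverts $w_{\le0}N\to N$ and $p_+$ kills $w_{\le0}N$. So we have fibre sequences
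$$(s,w_{\le0}N,0)\to(s,N,t)\to(0,w_{\ge1}N,t).$$
Thus we have a weight structure on $\md_0$. Its heart is $\hat\au$, and $\md_0^b=\mk^b$ and $\md_0^\pm=\mt\times_{\kar(\ms_\pm)}\mk^\pm$.

\smallskip
{\it Step 2: the Grothendieck group of $\md$.} We claim that $\md_0^-/\mk^b\to\mt$ is fully faithful with dense image. It is dense because $F_-(s\oplus s[1])$ lies in $\ms_-$ for any $s$. By \cite[Theorem I.3.3]{NiS}, the mapping spectrum from $X$ to $X'$ in the quotient is the filtered colimit of $\map(X,\operatorname{cofib}(B\to X'))$ over all $B\to X'$ with $B\in\mk^b$. Filtered colimits commute with pullbacks. So for $X=(s,N,0)$ and $X'=(s',N',0)$ this colimit is
$$\map(s,s')\times_{\map(p_-N,\,p_-N')}\map(p_-N,p_-N')=\map(s,s'),$$
which proves the claim. The same holds for $\md_0^+$.

Applying Lemma \ref{lmv} to $\md_0$, we obtain a fibre sequence
$$\kk(\mk^b)\to\kk(\md)\xrightarrow{(s,t)}\kk(\mt)\oplus\kk(\mt).$$
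By naturality, the components of its connecting map are $b_\pm=\beta_\pm F_\pm$.

The group $\kk_0(\mt)$ is free on the classes $[S_\gamma]$. Let $\varepsilon:\kk_0(\mt)\to\Gamma$ send $[S_\gamma]$ to $\gamma$. On $\kk_0$ we have $b_-=d\varepsilon$ by Proposition \ref{pcom}. We also have $b_+=-d\varepsilon$, because the connecting map kills the image of the class of $(S_\gamma,N_\gamma,S_\gamma)\in\md$.

The group $\kk_1$ of finite spectra is $K_1(\z)=\{\pm1\}$, and it is generated by $\eta$ times the class of the sphere \cite{Wal}. Hence $\kk_1(\mt)=\eta\,\kk_0(\mt)$. Maps of spectra commute with $\eta$, so we obtain an exact sequence
$$0\to K_0(\au)/\eta\,d(\Gamma)\to\kk_0(\md)\to\Phi\to0,$$
where $\Phi=\{(x,y)\in\kk_0(\mt)^2:d\varepsilon x=d\varepsilon y\}$. The group $\Phi$ is free, being a subgroup of a free abelian group.

\smallskip
{\it Step 3: a homomorphism $\chi:\kk_0(\md)\to\Gamma$.} For $(x,y)\in\Phi$ we have $\varepsilon x-\varepsilon y\in\Gamma^-+\Gamma^+$. So there exists $\gamma\in\Gamma$ such that
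\begin{equation}\label{econg}
\gamma\equiv\varepsilon x\pmod{\Gamma^+},\qquad\gamma\equiv\varepsilon y\pmod{\Gamma^-},
\end{equation}
and it is unique modulo $\Gamma^0$. This defines a homomorphism $\varphi:\Phi\to\Gamma/\Gamma^0$. It is surjective, as it sends $([S_\gamma],[S_\gamma])$ to the class of $\gamma$.

By (b), the composite $K_0(\au)\to Q(\au)\xrightarrow{\iota}\Gamma^0$ kills $\eta\,d(\Gamma)$. Since $\Phi$ is free, this composite extends to a homomorphism $\chi:\kk_0(\md)\to\Gamma$ that lifts $\varphi$. Then $\chi$ is surjective. For $X=(s,N,t)$, the congruences \eqref{econg} give
\begin{equation}\label{echi}
d\chi[X]=d\varepsilon[s]=\beta_-p_-[N]=\partial[N].
\end{equation}
They also show that $\chi[X]\in\Gamma^-$ if $t=0$, and $\chi[X]\in\Gamma^+$ if $s=0$.

\smallskip
{\it Step 4: the category $\cu$.} Let $\cu\subset h\md$ consist of those $X$ with $\chi[X]=0$. This is a dense triangulated subcategory, so $\kar(\cu)=h\md$ and $\chi$ induces an isomorphism $Q(\cu)\cong\Gamma$. By \eqref{echi}, Proposition \ref{pcom}, and \eqref{ezero}, we have $\cu\subset h\md_0$.

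Let $V\to U\to X$ be a decomposition in $\md_0$ of an object $X\in\cu$. Then $\chi[U]=\chi[V]\in\Gamma^-\cap\Gamma^+$. Choose $P\in\hat\au$ with $\chi[P]=-\chi[U]$. The decomposition $V\oplus P\to U\oplus P\to X$ lies in $\cu$. Hence the weight structure restricts to $\cu$. Its heart consists of the objects of $\hat\au$ with zero class in $Q(\au)$. By \eqref{ezero}, it equals $\au$.

The functor $(s,N,t)\mapsto N$ is weight-exact and restricts to the inclusion $\au\subset\hat\au$. So \eqref{echi} and the naturality of $\partial$ identify $\partial$ for $\cu$ with $d$. We have $\Gamma^0\subset\chi(Q^\pm)\subset\Gamma^\pm$ by Step 3, and $\chi(Q^-)+\chi(Q^+)=\ke d=\Gamma^-+\Gamma^+$ by Theorem \ref{text}(I). These relations force $\chi(Q^\pm)=\Gamma^\pm$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cint}]
1. Necessity is the implication (a)$\Rightarrow$(b). For sufficiency take $\Gamma=Q(\au)\oplus H$ and $\Gamma^\pm=Q(\au)$, and let $d$ be the projection onto $H$.

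2. A weight structure extends to the idempotent completion exactly when $\imm\partial=0$. So it remains to apply assertion 1, and to note that $Q(\au)=0$ if $\au$ is idempotent complete.
\end{proof}

\begin{rema}
The weight structures just constructed may be degenerate, that is, they may have non-zero objects of infinite weight. We do not claim that Theorem \ref{treal} remains true if only non-degenerate weight structures are allowed.
\end{rema}

\subsection{A heart with non-zero $K_{-1}$ for which all weight structures extend}\label{shopf}

Let $R$ be the ring of those $f\in M_2(\q[t])$ for which $f(0)$ and $f(1)$ are scalar matrices. Let $\au$ be the category of finitely generated stably free $R$-modules. It is weakly idempotent complete, and $Q(\au)=K_0(R)/\z[R]$.

The ring $R$ is the pullback of the surjection $M_2(\q[t])\to M_2(\q)^2$ along $\q^2\to M_2(\q)^2$. By excision for Milnor squares \cite[Chapter XII]{Bas}, the map from $\kk(R)$ to the corresponding homotopy pullback is an isomorphism on $\pi_n$ for $n\le0$. By Morita invariance and homotopy invariance, this pullback is the fibre of
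$$\kk(\q)^3\to\kk(\q)^2,\qquad(a,b,c)\mapsto(2a-c,\ 2b-c).$$
The fibre is $\kk(\q)\oplus\Sigma^{-1}\kk(\q)/2$, and $\pi_0$ of its first summand is generated by $[R]$. Hence
$$K_{-1}(\au)=\z/2,\qquad Q(\au)=\q^*/(\q^*)^2 .$$
Since $\eta\cdot[\q]=-1$ in $K_1(\q)$, the map $\be$ sends the generator to the class of $-1$. So $\be$ is injective.

By Corollary \ref{cint}, every weight structure with heart $\au$ extends to the idempotent completion, although $K_{-1}(\au)\neq0$. This fails for the heart $\kar(\au)$, which has the same $K$-groups.

The nodal ring $R'=\{f\in\q[t]:f(1)=f(-1)\}$ of \cite[\S3.1]{BoS} can be treated in the same way. Here the pullback is $\kk(\q)\oplus\Sigma^{-1}\kk(\q)$. So $K_{-1}(R')=\z$, and for stably free modules $\be:\z\to\q^*$ is the map $n\mapsto(-1)^n$. Thus every subgroup of $\z$ is the obstruction group $\imm\partial$ of a weight structure whose heart consists of the finitely generated projective $R'$-modules. If the heart consists of the stably free ones, then exactly the subgroups of $2\z$ occur.

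\begin{thebibliography}{WWZZ20}

\bibitem[BaS01]{BaS} P. Balmer, M. Schlichting, Idempotent completion of triangulated categories, J. Algebra 236 (2001), 819--834.

\bibitem[Bas68]{Bas} H. Bass, Algebraic $K$-theory, Benjamin, 1968.

\bibitem[BGT13]{BGT} A. Blumberg, D. Gepner, G. Tabuada, A universal characterization of higher algebraic $K$-theory, Geom. Topol. 17 (2013), 733--838.

\bibitem[Bon10]{Bon} M.V. Bondarko, Weight structures vs. $t$-structures; weight filtrations, spectral sequences, and complexes (for motives and in general), J. K-Theory 6 (2010), 387--504.

\bibitem[BoS18]{BoS} M.V. Bondarko, V.A. Sosnilo, On constructing weight structures and extending them to idempotent completions, Homology Homotopy Appl. 20 (2018), 37--57; arXiv:1605.08372.

\bibitem[BoV20]{BoV} M.V. Bondarko, S.V. Vostokov, The hearts of weight structures are the weakly idempotent complete categories, arXiv:2005.11518.

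\bibitem[HeZ26]{HZ} J. He, Y. Zhang, Object ideals and idempotent completeness, arXiv:2611.07505.

\bibitem[IyY08]{IY} O. Iyama, Y. Yoshino, Mutation in triangulated categories and rigid Cohen--Macaulay modules, Invent. Math. 172 (2008), 117--168.

\bibitem[KaS06]{KS} M. Kashiwara, P. Schapira, Categories and sheaves, Springer, 2006.

\bibitem[LeC07]{LC} J. Le, X.-W. Chen, Karoubianness of a triangulated category, J. Algebra 310 (2007), 452--457.

\bibitem[Msa20]{Msa} D. Msapato, The Karoubi envelope and weak idempotent completion of an extriangulated category, arXiv:2011.09557.

\bibitem[Nak11]{Nak} H. Nakaoka, General heart construction on a triangulated category (I): unifying $t$-structures and cluster tilting subcategories, Appl. Categ. Structures 19 (2011), 879--899.

\bibitem[NaP19]{NaP} H. Nakaoka, Y. Palu, Extriangulated categories, Hovey twin cotorsion pairs and model structures, Cah. Topol. G\'eom. Diff\'er. Cat\'eg. 60 (2019), 117--193.

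\bibitem[NiP26]{NiP} T. Nikolaus, P. P\"utzst\"uck, Unbounded weight structures: (re)construction and completion, arXiv:2605.00783.

\bibitem[NiS18]{NiS} T. Nikolaus, P. Scholze, On topological cyclic homology, Acta Math. 221 (2018), 203--409.

\bibitem[Sch06]{Sch} M. Schlichting, Negative $K$-theory of derived categories, Math. Z. 253 (2006), 97--134.

\bibitem[Sos19]{Sos} V. Sosnilo, Theorem of the heart in negative $K$-theory for weight structures, Doc. Math. 24 (2019), 2137--2158.

\bibitem[Tho97]{Tho} R.W. Thomason, The classification of triangulated subcategories, Compositio Math. 105 (1997), 1--27.

\bibitem[Wal78]{Wal} F. Waldhausen, Algebraic $K$-theory of topological spaces I, Proc. Sympos. Pure Math. 32, Part 1 (1978), 35--60.

\bibitem[WWZZ20]{WWZZ} L. Wang, J. Wei, H. Zhang, T. Zhao, Idempotent completion of extriangulated categories, arXiv:2007.04788.

\end{thebibliography}

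\end{document}
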